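\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\ZZ}{{\mathbb Z}}

\begin{document}
\title{$3$-coloring triangle-free planar graphs with a precolored cycle of length $10$ or more}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the minimal plane triangle-free graphs to which a given $3$-coloring of the outer $10$-cycle does not extend. For outer cycles of unrestricted length we prove that the extension problem is NP-complete, even in plane bipartite graphs, and that the critical graphs have no efficiently verifiable description unless $\mathrm{NP}=\mathrm{coNP}$.
\end{abstract}

In this paper a \emph{coloring} is a proper vertex coloring by the elements of $\ZZ_3$. By Gr\"otzsch's theorem~\cite{grotzsch}, triangle-free planar graphs have colorings. Its proofs and generalizations lead to the following question. Let $G$ be a plane triangle-free graph whose outer face is bounded by a cycle $C$. Which colorings of $C$ extend to $G$?

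A graph $G\ne C$ is \emph{$C$-critical} if for each proper subgraph $H\supseteq C$, some coloring of $C$ extends to $H$ and not to $G$. It is \emph{$\psi$-critical} if one coloring $\psi$ of $C$ does this for all $H$. Thus $\psi$ fails to extend exactly when $G$ has a $\psi$-critical subgraph. Gr\"otzsch's theorem implies that critical graphs are $2$-connected. Criticality also passes to the interiors of cycles.

\begin{lemma}[Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{dkt1}]\label{lem-in}
If $G$ is $C$-critical and a cycle $Z$ does not bound a face, then the subgraph drawn in the closed disk bounded by $Z$ is $Z$-critical.
\end{lemma}

There are no $C$-critical graphs with $|C|\le5$ \cite{grotzsch,aksenov}. They were described for $|C|=6$ by Gimbel and Thomassen~\cite{gimbel}, for $|C|=7$ by Aksenov, Borodin and Glebov~\cite{abg}, and for $|C|=8$ by Dvo\v{r}\'ak and Lidick\'y~\cite{dl}, who used flows in the dual. Choi, Ekstein, Holub and Lidick\'y~\cite{cehl} settled $|C|=9$ by the same method, with computer assistance. To our knowledge no longer cycle has been treated. We deal with $|C|=10$, without a computer, and then with unbounded length.

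Let $F$ be the set of internal faces of $G$, and let $B$ be the set of \emph{long} ones, those of length at least $5$. Let $S(G)$ be the multiset of their lengths. When $|C|=10$, we call $G$ \emph{tame} if it is $2$-connected and the conclusion of Lemma~\ref{lem-in} holds for every non-facial cycle of length at most $9$. The results just cited make this condition explicit.

Fix a coloring $\psi$ of $C$. An edge of $C$ is \emph{positive} if $\psi$ increases by $1$ along it in the clockwise direction, and \emph{negative} otherwise. Let $n^+$ and $n^-$ count these edges, and let $w=n^+-n^-$. Then $3$ divides $w$, so $w\in\{0,\pm6\}$ if $|C|=10$. A \emph{region} is a set $X\subseteq F$. Its \emph{boundary} consists of the edges with a face of $X$ on exactly one side. Let $d(X)$ be the number of boundary edges, and $n^\pm(X)$ the number of positive or negative ones. For a region $X$ and for $A\subseteq B$, put
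\begin{align*}
b^+(X)&=d(X)-2n^-(X), & u(A)&=\min\{b^+(X):X\cap B=A\},\\
b^-(X)&=d(X)-2n^+(X), & \ell(A)&=\min\{b^-(X):X\cap B=A\}.
\end{align*}
We omit braces in the arguments of $u$ and $\ell$. An upper bound on $u(A)$ says that the faces of $A$ are cut off from the other long faces by a short boundary with many negative edges. For instance, a $5$-face $f$ with two negative edges has $u(f)\le1$. \emph{Negation}, that is, replacing $\psi$ by $-\psi$, exchanges $u$ with $\ell$ and $w$ with $-w$.

\begin{theorem}\label{thm-ten}
Let $G$ be a plane triangle-free graph with outer cycle $C$ of length $10$, and let $\psi$ be a coloring of $C$. Then $G$ is $\psi$-critical if and only if $G$ is tame and, up to negation and the labelling of the long faces, one of the following holds.
\begin{itemize}
\item[(a)] $S(G)=\{8\}$ and all negative edges lie on the $8$-face.
\item[(b)] $S(G)=\{5,7\}$, and either $w=6$ and both negative edges lie on the $5$-face, or $w=0$ and $u(f_1),u(f_2)\le1$.
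\item[(c)] $S(G)=\{6,6\}$, $w\in\{0,6\}$, $u(f_1)\le4$ and $u(f_2)\le w-2$.
\item[(d)] $S(G)=\{5,5,6\}$, $w\in\{0,-6\}$, the $5$-faces satisfy $u(f_1),u(f_2)\le1$, and the $6$-face satisfies $u(f_3)\le w+4$.
\item[(e)] $S(G)=\{5,5,5,5\}$, and either $w=-6$ and $u(f_i)\le1$ for all $i$, or $w=0$ and one of the following holds:
\begin{itemize}
\item[(e1)] $u(f_1),\ell(f_2)\le1$ and $u(f_2f_3),u(f_2f_4)\le4$;
\item[(e2)] $u(f_1)\le1$ and $u(f_2f_3),u(f_2f_4),u(f_3f_4)\le4$;
\item[(e3)] $u(f_if_j)\le4$ for all $i\ne j$.
\end{itemize}
\item[(f)] $S(G)=\{5,5,5,5,5,5\}$, $w=0$, and five of the long faces can be ordered cyclically as $f_1,\ldots,f_5$ so that $u(f_if_{i+1}),\ell(f_if_{i+1})\le4$ for all $i$.
\end{itemize}
\end{theorem}

This describes every situation in which a coloring of the outer $10$-cycle does not extend. For a cycle $Z$, let $G_Z$ arise from $G$ by deleting everything in the open disk bounded by $Z$.

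\begin{corollary}\label{cor-ten}
A plane triangle-free graph $G$ with outer cycle $C$ of length $10$ is $C$-critical if and only if it is tame and
\begin{itemize}
\item[(a)] $S(G)=\emptyset$, or
\item[(b)] some coloring of $C$ satisfies one of (a)--(f) of Theorem~\ref{thm-ten}, or
\item[(c)] $S(G)$ is $\{6\}$ or $\{5,5\}$, and for every edge $e\notin E(C)$ there is a coloring of $C$ such that $G_Z$ satisfies the conditions of Theorem~\ref{thm-ten} for at least one cycle $Z$ of length at most $8$, but for no such cycle with $e$ in its open disk.
\end{itemize}
\end{corollary}

Case (c) is a test applied edge by edge; we have not reduced it to a list of configurations.

One would like a single characterization for all lengths of $C$. There was reason to hope for one: for girth at least five the extension problem is solvable in polynomial time even when $|C|$ is unbounded (\cite{dk}, see the discussion in~\cite{dp}), and the same holds when $\sum_{f\in F}(|f|-4)$ is bounded~\cite{dl}. Our second result rules this out under a standard complexity assumption.

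\begin{theorem}\label{thm-hard}
Consider plane bipartite graphs $G$ with outer cycle $C$.
\begin{itemize}
\item[(a)] It is NP-complete to decide whether the coloring $0,1,2,0,1,2,\ldots$ of $C$ extends to $G$.
\item[(b)] It is NP-hard to decide whether all colorings of $C$ extend to $G$.
\end{itemize}
Consequently, unless $\mathrm{NP}=\mathrm{coNP}$, neither recognizing $\psi$-critical graphs nor recognizing $C$-critical graphs is in NP, already for plane bipartite graphs.
\end{theorem}

Part (a) strengthens the theorem of Kratochv\'{\i}l~\cite{krat} that precoloring extension is NP-complete for planar bipartite graphs when the precolored vertices may lie anywhere.

Section~\ref{sec-reg} expresses extendability in terms of regions, and Section~\ref{sec-faces} bounds their boundaries. Sections~\ref{sec-three} and~\ref{sec-five} treat the possible multisets $S(G)$. Theorem~\ref{thm-ten} and Corollary~\ref{cor-ten} are proved in Section~\ref{sec-ten}. Section~\ref{sec-hard} proves Theorem~\ref{thm-hard} and does not depend on Sections~\ref{sec-faces}--\ref{sec-ten}.

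\section{3-colorings and regions}\label{sec-reg}

Here $G$ is $2$-connected and $C$ has any length. Two faces are \emph{adjacent} if they share an edge, and the components of a region are taken with respect to this adjacency. We write $X+f$ for $X\cup\{f\}$. Note that $b^+(X)$ is a sum over the boundary of $X$ in which negative edges count $-1$ and all other edges count $1$. The functions $d$ and $b^\pm$ are submodular, hence so are $u$ and $\ell$. Their values have the parity of the number of odd faces involved. Moreover,
\begin{equation}\label{eq-comp}
b^+(X)=b^-(F\setminus X)+w\qquad\text{and}\qquad u(A)=\ell(B\setminus A)+w.
\end{equation}
For an integer $x$, let $[x]$ be the largest multiple of $3$ that is at most $x$ and has the parity of $x$. Thus $x-[x]\in\{0,2,4\}$.

Given a coloring of $G$ extending $\psi$, direct each edge from color $a$ to color $a+1$. The \emph{charge} $q(f)$ of a face is the number of its clockwise edges minus the number of its counterclockwise edges. It is divisible by $3$, so it vanishes on $4$-faces. The sum $q(X)$ over a region is a signed count of the boundary edges. Therefore
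\begin{equation}\label{eq-charge}
q(F)=w\qquad\text{and}\qquad q(X)\le[b^+(X)].
\end{equation}
For a coloring of $G-e$, the same definition and \eqref{eq-charge} apply to all regions whose boundary avoids $e$.

A \emph{layout} is a function $q:F\to3\ZZ$ with sum $w$ that vanishes on $4$-faces and satisfies $q(f)\equiv|f|\pmod2$. It is \emph{blocked} if $q(A)>u(A)$ for some $A\subseteq B$. By \eqref{eq-comp}, this is equivalent to $-q(A)>\ell(A)$ for some $A\subseteq B$. The next lemma is a form of the flow criterion of~\cite{dl}.

\begin{lemma}\label{lem-layout}
The coloring $\psi$ extends to $G$ if and only if some layout is not blocked.
\end{lemma}
\begin{proof}
The charges of an extension form a layout that is not blocked. Conversely, let $q$ be such a layout. Directing an edge not in $C$ means choosing the incident face for which it is clockwise. To obtain the charges $q$, each face $f$ must be chosen $(q(f)+|f|)/2-n^+(f)$ times. These numbers sum to $|E(G)|-|C|$. By Hakimi's theorem~\cite{hakimi}, such a choice exists if the sum over each region $X$ is at most the number of edges outside $C$ incident with $X$. This inequality simplifies to $q(X)\le b^+(X)$. An orientation with all charges divisible by $3$ determines a coloring up to an additive constant, and we choose the constant to match $\psi$.
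\end{proof}

\begin{lemma}\label{lem-few}
Suppose $|B|\le3$. Then $\psi$ does not extend if and only if, up to negation,
\begin{itemize}
\item[(i)] some region $R\supseteq B$ has $b^+(R)<w$, or
\item[(ii)] $|B|\ge2$ and $\sum_{f\in B}[u(f)]<w$, or
\item[(iii)] $|B|=3$ and $[u(f)]+[\ell(f)]<0$ for some $f\in B$.
\end{itemize}
For $|B|=2$, condition (ii) is invariant under negation.
\end{lemma}
\begin{proof}
Every subset of $B$, or its complement, has at most one element. So a layout is not blocked exactly when $u(B)\ge w$, $\ell(B)\ge-w$, and $-[\ell(f)]\le q(f)\le[u(f)]$ for all $f\in B$. The possible values of $q(f)$ differ by steps of $6$. Hence the last requirement can be met if and only if these intervals are nonempty, $\sum[u(f)]\ge w$ and $\sum[\ell(f)]\ge-w$. For $|B|\le1$ this follows from the first two requirements. For $B=\{f_1,f_2\}$ we have $[\ell(f_i)]=[u(f_{3-i})]-w$, and all these conditions say that (ii) fails.
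\end{proof}

\section{Faces in critical graphs}\label{sec-faces}

Let $\Ss_{g,k}$ be the set of multisets $S(G)$ of $C$-critical graphs of girth at least $g$ with $|C|=k$. By \cite{gimbel,abg,dl,cehl,dkt4}, $\Ss_{4,k}$ is empty for $k\le5$, and
\begin{equation}\label{eq-census}
\begin{gathered}
\Ss_{4,6}=\{\emptyset\},\qquad \Ss_{4,7}=\{\{5\}\},\qquad \Ss_{4,8}=\{\emptyset,\{6\},\{5,5\}\},\\
\Ss_{4,9}=\{\{5\},\{7\},\{5,6\},\{5,5,5\}\}.
\end{gathered}
\end{equation}
We need two further results.

\begin{theorem}[Thomassen~\cite{thomassen}, Walls~\cite{walls}; see \cite{dkt1}]\label{thm-g5}
If $G$ is $C$-critical of girth at least five and $|C|=10$, then $G-V(C)$ is empty, a vertex, an edge or a $5$-cycle, and its vertices have degree three in $G$.
\end{theorem}

\begin{theorem}[Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{dkt4}; see \cite{dl}]\label{thm-ref}
For $k\ge7$, every member of $\Ss_{4,k}$ other than $\{k-2\}$ arises from a member of $\Ss_{4,k-2}\cup\Ss_{5,k}$ by repeatedly replacing an element $j$ by a member of $\Ss_{4,j}\cup\Ss_{4,j+2}$.
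\end{theorem}

By Theorem~\ref{thm-g5} and Euler's formula, each member of $\Ss_{5,10}$ is one of the multisets in (b)--(f) of Theorem~\ref{thm-ten}. Theorem~\ref{thm-ref} and \eqref{eq-census} then show that each member of $\Ss_{4,10}$ is $\emptyset$, $\{6\}$, $\{5,5\}$, or one of the six multisets in (a)--(f). We call the last six \emph{principal}.

From now until Section~\ref{sec-ten}, $|C|=10$, the graph $G$ is tame, and $S(G)$ is one of these nine multisets. Note that $2n^\pm=10\pm w$. For $A\subseteq B$ define $m(A)$ by
\[
\begin{array}{c|ccccc}
\text{lengths in }A&\emptyset&\{j\}&\{5,5\}&\{5,6\}\text{ or }\{5,5,5\}&\text{other}\\\hline
m(A)&0&j&8&9&10
\end{array}
\]

\begin{lemma}\label{lem-m}
Every region $X$ has $d(X)\ge m(X\cap B)$. If $|X|\ge2$, then $d(X)\ge6$. Consequently,
\begin{equation}\label{eq-low}
u(A)\ge m(A)-2n^-\qquad\text{and}\qquad u(A)\ge m(B\setminus A)-10,
\end{equation}
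and symmetrically for $\ell$.
\end{lemma}
\begin{proof}
The boundary of each component of $X$ contains a cycle enclosing that component. If this cycle is non-facial and of length at most $9$, then its long faces are given by \eqref{eq-census}. This proves both claims for a single component. In general, each component contributes at least $4$ to $d(X)$, and two components containing long faces contribute at least $10$. The last claim follows using \eqref{eq-comp}.
\end{proof}

Let $z$ be the vertex of the dual $G^\star$ corresponding to the outer face; we identify the edges of $G^\star$ with those of $G$. A \emph{linkage} is a set of edge-disjoint trails in $G^\star$ that together contain all edges of $C$, such that each trail joins two distinct members of $B\cup\{z\}$ and does not pass through $z$. Consider the contribution of a trail to the sum $b^+(X)$.
\begin{itemize}
\item A trail that starts in $X$ and ends with a negative edge contributes at least $-1$. Equality requires that it stay in $X$ until its last edge.
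\item Any other trail with exactly one end in $X$ contributes at least $1$.
\item Every remaining trail contributes at least $0$. If it has no end in $X$ and no negative edge, equality requires that it avoid $X$.
\end{itemize}
Edges on no trail contribute nonnegatively. So if $\delta(A)$ trails have exactly one end in $A$, and $t(A)$ of them end with a negative edge, then
\begin{equation}\label{eq-link}
u(A)\ge\delta(A)-2t(A).
\end{equation}
The symmetric bound holds for $\ell$.

\begin{lemma}\label{lem-sum}
Suppose $m(B)=10$, and let $A_1,\ldots,A_r$ be disjoint nonempty subsets of $B$. There is a linkage with $\delta(A_i)\ge m(A_i)$ for all $i$. Hence
\[
\sum_i u(A_i)\ge\sum_i m(A_i)-2n^-\qquad\text{and}\qquad\sum_i\ell(A_i)\ge\sum_i m(A_i)-2n^+.
\]
\end{lemma}
\begin{proof}
We use the theorem of Lov\'asz~\cite{lovasz} and Cherkassky~\cite{cherkassky}. It states that if all vertices outside a set $T$ have even degree, then there are edge-disjoint paths, each meeting $T$ exactly in its two ends, such that every $x\in T$ is an end of as many paths as there are edges in a smallest cut separating $x$ from $T\setminus\{x\}$.

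In $G^\star$, identify each $A_i$ to one vertex, and do the same with the remaining long faces, if there are any. Let $T$ consist of these vertices and $z$. By Lemma~\ref{lem-m}, $A_i$ is an end of at least $m(A_i)$ paths and $z$ of ten. Thus the paths form a linkage. Now sum \eqref{eq-link}, using $\sum t(A_i)\le n^-$.
\end{proof}

\section{Graphs with at most three long faces}\label{sec-three}

By parity, condition (i) of Lemma~\ref{lem-few} is equivalent to
\begin{equation}\label{eq-kappa}
R\supseteq B\qquad\text{and}\qquad\kappa(R):=d(R)+2n^-(F\setminus R)\le8.
\end{equation}
In particular it cannot hold when $m(B)=10$.

\begin{lemma}\label{lem-abcd}
If $S(G)$ is principal and $|B|\le3$, then $\psi$ fails to extend exactly when, up to negation, one of (a)--(d) of Theorem~\ref{thm-ten} holds.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem-few}. Let $S(G)=\{8\}$. By \eqref{eq-census}, the only region containing the $8$-face with $d\le8$ is that face alone. So \eqref{eq-kappa} says (a). This case is also covered in~\cite{dl}. In the other cases $m(B)=10$, and when $|B|=2$ we may assume $w\ge0$.

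Let $|f_1|=5$ and $|f_2|=7$. If $w=6$, then $3\le u(f_2)\le7$, so (ii) means $u(f_1)\le1$. By Lemma~\ref{lem-m} this says that $f_1$ contains both negative edges. If $w=0$, then $[u(f_i)]\in\{-3,3\}$ by \eqref{eq-low}, and (ii) means $u(f_1),u(f_2)\le1$.

Let $S(G)=\{6,6\}$. By \eqref{eq-low}, $w-6\le[u(f_i)]\le6$. So (ii) holds exactly when one of the two values is $w-6$ and the other is at most $0$. This is (c).

Let $S(G)=\{5,5,6\}$. For $f\in B$, Lemma~\ref{lem-sum} gives
\[
u(f)+\ell(f)=u(f)+u(B\setminus\{f\})-w\ge14-2n^--w=4,
\]
whereas (iii) implies $u(f)+\ell(f)\le-6+8=2$. Hence only (ii) can hold. It implies $\sum u(f_i)\le w-6+12$, and Lemma~\ref{lem-sum} gives $\sum u(f_i)\ge w+6$. Therefore $u(f_i)=[u(f_i)]+4$ for all $i$. The $5$-faces have $-1\le u(f_i)\le5$ by \eqref{eq-low}, so $u(f_1)=u(f_2)=1$. Then $u(f_3)=w+4\le6$, and (d) holds. Conversely, (d) implies (ii).
\end{proof}

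\begin{lemma}\label{lem-principal}
If $G$ is $\psi$-critical, then $S(G)$ is principal.
\end{lemma}
\begin{proof}
Suppose that $S(G)$ is $\emptyset$, $\{6\}$ or $\{5,5\}$. We use \eqref{eq-charge} for colorings of $G-e$, which exist for all $e\notin E(C)$.

\medskip\noindent\emph{Case 1: up to negation, some region satisfies \eqref{eq-kappa}.}
No such region $R$ contains two adjacent faces. Otherwise, after deleting their common edge we would get $w=q(R)\le b^+(R)<w$. If $R=\emptyset$ satisfies \eqref{eq-kappa}, then so does any face with a negative edge. Choose $R$ minimal among the nonempty regions satisfying \eqref{eq-kappa}. It consists of one face of length $4$ or $6$, or of two $4$-faces.

If $R$ consists of two $4$-faces, then they carry all negative edges, and by minimality each carries three. This contradicts $n^-\in\{2,5,8\}$.

So $R$ is one face. Each adjacent face $g$ satisfies $8<\kappa(R+g)\le\kappa(R)+2-2n^-(g)$. Thus $\kappa(R)=8$, and no face adjacent to $R$ has a negative edge. As $d(R)\le6$, some $4$-face $g\notin R$ has a negative edge, and $g$ is adjacent to a $4$-face $h\notin R$. Deleting their common edge gives
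\[
w=q(R)+q(\{g,h\})\le[w-2]+[4]=w-6,
\]
a contradiction.

\medskip\noindent\emph{Case 2: otherwise.}
By \eqref{eq-comp}, every region of $4$-faces has $b^\pm\ge0$. By Lemma~\ref{lem-few}, $B=\{f_1,f_2\}$ and there is a \emph{blocking pair}: regions $X_1,X_2$ with $X_i\cap B=\{f_i\}$ and $[b^+(X_1)]+[b^+(X_2)]\le w-6$. Put
\[
A_i=X_i\setminus X_{3-i},\qquad Y=X_1\cap X_2,\qquad W=F\setminus(X_1\cup X_2).
\]
Let $e(Y,W)$ be the number of edges between $Y$ and $W$, and let $\sigma=e(Y,W)+n^+(Y)+n^-(W)$. Counting edges gives
\begin{equation}\label{eq-two}
w+2\ge b^+(X_1)+b^+(X_2)=d(A_1)+d(A_2)+2\sigma+w-10.
\end{equation}
Hence $d(A_i)\le7$, and $A_i$ is connected. If $A_i$ contained two adjacent faces, then deleting their common edge would give $w=q(X_1)+q(X_2)\le w-6$. Thus
\begin{equation}\label{eq-single}
\text{every blocking pair has $A_1=\{f_1\}$ and $A_2=\{f_2\}$,}
\end{equation}
and $\sigma\le1$.

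Suppose $\sigma=0$. Then $b^+(X_1)+b^+(X_2)=w$, so we may assume $b^+(X_1)=[b^+(X_1)]+2$. Adding to $X_1$ a face of $W$ adjacent to $f_1$, or removing from $X_1$ a face of $Y$ adjacent to $f_2$, increases $b^+(X_1)$ by at most $2$. The pair would remain blocking, so by \eqref{eq-single} there is no such face. It follows that
\[
d(Y+f_1)=5-b^+(Y)\le5\qquad\text{and}\qquad d(W+f_2)=5-b^-(W)\le5.
\]
By Lemma~\ref{lem-m}, $Y=W=\emptyset$. Then $|C|\le8$, a contradiction.

Suppose $\sigma=1$. Submodularity, \eqref{eq-comp} and \eqref{eq-two} give $b^+(Y)+b^-(W)\le2$, so one of these even numbers is zero. After negation, $(F\setminus X_2,F\setminus X_1)$ is a blocking pair in which $Y$ and $W$ are exchanged. We may therefore assume that either $n^-(W)=1$, or $e(Y,W)=1$ and $b^+(Y)=0$. Put $Y'=\emptyset$ in the first case and $Y'=Y$ in the second.

Let $g\in W$ be incident with the edge counted by $\sigma$. Then $g$ is adjacent to an internal face $h\notin Y$. This is clear in the first case. In the second, $g$ would otherwise have three positive edges, and so $b^-(\{g\})<0$. If $h=f_i$, then $b^+(X_i+g)\le b^+(X_i)$, contrary to \eqref{eq-single}. So $h\in W$, and $X_3=Y'\cup\{g,h\}$ has $b^+(X_3)\le4$. Deleting the edge between $g$ and $h$ gives $w=q(X_1)+q(X_2)+q(X_3)\le w-6$, a contradiction.
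\end{proof}

\section{Graphs with four or six $5$-faces}\label{sec-five}

In this section $m(B)=10$, and we often write $i$ for $f_i$. Lemma~\ref{lem-layout} and \eqref{eq-low} show that $u(\emptyset)=\ell(\emptyset)=0$ and that we need only consider layouts with values $\pm3$ on $B$.

\begin{lemma}\label{lem-four}
If $S(G)=\{5,5,5,5\}$, then $\psi$ fails to extend exactly when, up to negation, (e) holds.
\end{lemma}
\begin{proof}
Each alternative in (e) blocks all layouts. Conversely, suppose that all layouts are blocked. We may assume $w\le0$.

\medskip\noindent\emph{Case 1: $w=-6$.}
Here $n^+=2$. Let $q_i$ be the layout whose only positive value is at $f_i$. Call $A\subseteq B$ \emph{deficient} if $\ell(A)<3|A|$. Since $\ell(A)\ge m(A)-4$, the layout $q_i$ is blocked exactly when some deficient set avoids $f_i$. By \eqref{eq-comp}, $B\setminus\{f_i\}$ is deficient exactly when $u(i)\le1$. So it suffices to show that no singleton or pair is deficient.

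If $\ell(j)\le1$, then Lemma~\ref{lem-sum} gives $\ell(A)\ge m(A)\ge3|A|$ for all $A$ avoiding $f_j$. Then $q_j$ is not blocked. Hence no singleton is deficient.

Suppose $\ell(34)\le4$, that is, $u(12)\le-2$. Lemma~\ref{lem-sum} gives $\ell(12)\ge8$ and $u(3)+u(4)\ge4$. We may assume $u(3)>1$. As $q_3$ is blocked, we may further assume $\ell(24)\le4$. Submodularity gives $\ell(4)\le8-\ell(234)\le3$. By Lemma~\ref{lem-sum}, every pair $A$ avoiding $f_4$ now has $\ell(A)\ge6$. As $q_4$ is blocked, $u(4)\le1$.

By Lemma~\ref{lem-sum}, there is a linkage in which each long face is an end of five trails. Let $e_j$ be the number of trails between $f_j$ and $f_4$, and let $s_j$ be the number of trails from $f_j$ ending with a positive edge. By \eqref{eq-link}, at least two trails from $f_4$ end with negative edges, and $e_j+s_j+s_4\ge3$ for $j=2,3$. Since $s_2+s_3+s_4\le2$, we get $e_2+e_3+s_4\ge4$. Thus $f_4$ is an end of at least six trails, a contradiction.

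\medskip\noindent\emph{Case 2: $w=0$.}
A layout is given by the pair $Q$ on which it is positive. By \eqref{eq-low}, $u\ge-1$ on singletons and triples, and $u\ge-2$ on pairs. Put
\[
N=\{i:u(i)\le1\}\qquad\text{and}\qquad P=\{i:\ell(i)\le1\}.
\]
Then $Q$ is blocked exactly when $Q\cap N\ne\emptyset$, or $P\not\subseteq Q$, or $u(Q)\le4$, or some pair $A$ with $|A\cap Q|=1$ has $u(A)\le-2$.

Suppose $u(12)=\ell(34)\le-2$. By Lemma~\ref{lem-sum}, $u(3),u(4),\ell(1),\ell(2)\ge5$ and $u(34)\ge8$. Also $u(13)\ge u(1)+u(123)-u(12)\ge0$, and similarly for the pairs $14$, $23$ and $24$. So $Q=\{3,4\}$ is not blocked. Hence the last of the four alternatives never occurs.

Lemma~\ref{lem-sum} gives $u(i)+\ell(i)=u(i)+u(B\setminus\{f_i\})\ge4$, so $N\cap P=\emptyset$. If $1,2\in N$, the same lemma gives $u(3),u(4)\ge3$ and $u(34)\ge6$. Then $Q=\{3,4\}$ is not blocked. Thus $|N|\le1$, and symmetrically $|P|\le1$. Up to negation and relabelling, $(N,P)$ is $(\{1\},\{2\})$, $(\{1\},\emptyset)$ or $(\emptyset,\emptyset)$. These give (e1), (e2) and (e3), respectively.
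\end{proof}

Now let $G$ have six $5$-faces. A \emph{wheel linkage} is a linkage of the following form. The long faces are $f_0,\ldots,f_5$. The cycle $C$ is divided into consecutive paths $P_1,\ldots,P_5$ of length two, each with one positive and one negative edge. For $i=1,\ldots,5$, taken cyclically, there is a trail from $f_i$ to $f_0$, a trail from $f_i$ to $f_{i+1}$, and two trails from $f_i$ ending with the edges of $P_i$.

The next proof collapses a $4$-face, as in~\cite{dkt4}. The direction of the collapse is chosen by the uncrossing argument familiar from splitting-off theorems such as~\cite{lovasz}.

\begin{lemma}\label{lem-wheel}
If $S(G)=\{5,5,5,5,5,5\}$ and $\psi$ does not extend, then $G$ has a wheel linkage.
\end{lemma}
\begin{proof}
We use induction on $|V(G)|$. Suppose first that $G$ has no $4$-face, so that it has girth five. Its $\psi$-critical subgraph has no face of length at least $8$. By \eqref{eq-census}, a non-facial cycle of length $6$ or $7$ would enclose a $4$-face. So $G$ itself is $\psi$-critical. By Theorem~\ref{thm-g5}, $G-V(C)$ is a $5$-cycle whose vertices are joined to alternate vertices of $C$. An odd cycle is colorable from lists of size two unless all lists are equal. So these five vertices of $C$ have the same color, and the edges of $G^\star$ form a wheel linkage.

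Now let $g=v_1v_2v_3v_4$ be a $4$-face, and let $a_i$ be the face across $v_iv_{i+1}$, possibly $z$. Let $G'$ arise by identifying $v_1$ with $v_3$ inside $g$ and suppressing the two resulting $2$-faces. In the dual, $g$ is deleted and edges $a_1a_2$ and $a_3a_4$ are added. For $X\subseteq F\setminus\{g\}$, let $d'(X)$ be the number of edges leaving $X$ in this new dual. Then $d'(X)=\min\{d(X),d(X+g)\}$, with one exception. If $X$ contains both members of one of the pairs $a_1,a_2$ and $a_3,a_4$ and neither member of the other, then $d'(X)=d(X)-2=d(X+g)-2$.

By using the other diagonal of $g$ if necessary, we may assume
\begin{equation}\label{eq-keep}
d'(X)\ge10\qquad\text{whenever }X\supseteq B.
\end{equation}
Indeed, if this fails for both diagonals, there are regions $X,X'\supseteq B$ avoiding $g$ with $d(X)=d(X')=10$ whose union is adjacent to $g$ along three edges. Then $d(X\cap X')+d((X\cup X')+g)\le18$, contrary to Lemma~\ref{lem-m}.

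The new dual has no loop at $z$ by \eqref{eq-keep}. It has no other loop, because regions with two faces have $d\ge6$. Thus single faces keep their degrees and larger regions have $d'\ge4$. So the new dual is $4$-edge-connected, and $G'$ is simple and triangle-free.

Suppose that $v_1$ and $v_3$ both lie on $C$. The diagonal then splits $F\setminus\{g\}$ into regions $X,X'$ with $d'(X),d'(X')>0$ and $d'(X)+d'(X')=10$. By \eqref{eq-keep}, both contain long faces. Hence $m(X\cap B)+m(X'\cap B)\le14$, while this sum is always at least $15$. It follows that $C$ is the outer cycle of $G'$.

Every coloring of $G'$ gives one of $G$, so $G'$ has a $\psi$-critical subgraph $H$. An internal face $R$ of $H$ is a region of $G'$ with $d'(R)=|R|$, where $|R|$ denotes its length. Thus $R$ or $R+g$ has $d\le|R|+2$. By Lemma~\ref{lem-m} and parity, a face of $H$ of length $4$, $5$, $6$ or $7$ contains at most $0$, $1$, $2$ or $3$ members of $B$, respectively. By \eqref{eq-keep}, an $8$-face does not contain all six. Among the nine possibilities for $S(H)$, only $\{5,5,5,5,5,5\}$ remains. By induction $H$ has a wheel linkage.

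In each internal face $R$ of $H$ choose a face $r$ of $G'$, taking the $5$-face if $|R|=5$. By $4$-edge-connectivity and parity, $d'(X)\ge|R|$ whenever $r\in X\subseteq R$. Menger's theorem gives edge-disjoint dual paths in $R$ from $r$ to all boundary edges of $R$. Using these paths, we lift the linkage to $G'$. Routing the edges $a_1a_2$ and $a_3a_4$ through $g$ lifts it to $G$.
\end{proof}

\begin{lemma}\label{lem-six}
If $S(G)=\{5,5,5,5,5,5\}$, then $\psi$ fails to extend exactly when (f) holds.
\end{lemma}
\begin{proof}
Every layout takes equal values on two cyclically consecutive faces among $f_1,\ldots,f_5$. So (f) blocks all layouts.

Conversely, suppose that $\psi$ does not extend, and take a wheel linkage. Then $w=0$, and by symmetry it suffices to prove $u(45)\le4$. By \eqref{eq-link}, $u(A)\ge c(A)$, where $c(A)$ is the number of edges leaving $A$ in the wheel with hub $f_0$ and rim $f_1\ldots f_5$. Let $q$ be $3$ on $f_2,f_4,f_5$ and $-3$ on $f_0,f_1,f_3$. For subsets $A$ of the rim of sizes $1,\ldots,5$, the value $c(A)$ is $3$; $4$ or $6$; $5$ or $7$; $6$; and $5$, respectively. Also $c$ is invariant under complementation. Hence $q(A)>c(A)$ only for $A=\{f_4,f_5\}$ and $A=\{f_2,f_4,f_5\}$.

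As $q$ is blocked, either $u(45)\le4$, or there is a region $X$ with $X\cap B=\{f_2,f_4,f_5\}$ and $b^+(X)=7$. In the latter case equality holds in \eqref{eq-link}. So the trails from $f_2,f_4,f_5$ to negative edges stay in $X$. The trails from $f_1$ and $f_3$ to $f_0$ and to positive edges avoid $X$. The latter trails contain a curve in the disk from $P_1$ to $P_3$, which separates the negative edge of $P_2$ from those of $P_4$ and $P_5$. Therefore the component $K$ of $X$ containing $f_2$ contains neither $f_4$ nor $f_5$, and
\[
u(45)\le b^+(X\setminus K)=7-b^+(K)\le7-c(\{f_2\})=4.\qedhere
\]
\end{proof}

\section{Graphs with precolored $10$-face}\label{sec-ten}

\begin{proof}[Proof of Theorem~\ref{thm-ten}]
A $\psi$-critical graph is tame by Lemma~\ref{lem-in}, and $S(G)$ is principal by Lemma~\ref{lem-principal}. Lemmas~\ref{lem-abcd}, \ref{lem-four} and~\ref{lem-six} give one of (a)--(f).

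Conversely, let $G$ be tame and satisfy one of (a)--(f). By the same three lemmas, $G$ has a $\psi$-critical subgraph $H$, and $S(H)$ is principal. We compare $H$ with $G$ as in~\cite{dl,cehl}. An internal face of $H$ that is not a face of $G$ has length $6$, $7$ or $8$. By \eqref{eq-census}, $S(G)$ arises from $S(H)$ by one of the following replacements for each such face:
\begin{equation}\label{eq-repl}
6\to\emptyset,\qquad7\to\{5\},\qquad8\to\emptyset,\ \{6\}\text{ or }\{5,5\}.
\end{equation}
One or more replacements turn every principal multiset into $\emptyset$, $\{6\}$ or $\{5,5\}$. Since $S(G)$ is principal, $H=G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-ten}]
A $C$-critical graph is tame and has one of the nine multisets, so assume that $G$ has these properties. If $S(G)=\emptyset$, then $G$ is $C$-critical, because every quadrangulation of a disk without separating $4$-cycles and with $|C|\ge6$ is~\cite{dl}. If $S(G)$ is principal, then Lemmas~\ref{lem-abcd}, \ref{lem-four} and~\ref{lem-six} and Theorem~\ref{thm-ten} show that $G$ is $C$-critical exactly when (b) holds.

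Let $S(G)$ be $\{6\}$ or $\{5,5\}$. This arises from a principal multiset only by a single replacement in \eqref{eq-repl}. So every $\psi$-critical subgraph of $G$ has the form $G_Z$ with $|Z|\le8$. Finally, $\psi$ extends to $G-e$ but not to $G$ exactly when $G$ has a $\psi$-critical subgraph and all such subgraphs contain $e$. This gives (c).
\end{proof}

\section{Long precolored cycles}\label{sec-hard}

We first encode a formula as a list coloring problem in a standard way. The main work is to enforce the lists from the outer face alone.

Let $\Phi$ be a formula with three literals per clause, repetitions allowed, whose variable--clause incidence multigraph $I$ is connected and drawn in the plane. Satisfiability of such formulas is NP-complete~\cite{lichtenstein}. Give each variable the list $\{1,2\}$, where $1$ means true. Give each clause the list $\ZZ_3$, and label its three edges $0,1,2$.

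Replace the edge with label $j$ from a variable $x$ to a clause $c$ by a \emph{wire} $xy_1\ldots y_pc$ with $p$ odd. The wire is specified by colors $\alpha_0,\ldots,\alpha_p$, with consecutive ones distinct. Here $\alpha_0$ is the color of $x$ that makes the literal false, $\alpha_1=0$ and $\alpha_p=j$. The vertex $y_i$ has the list $\{\alpha_{i-1},\alpha_i\}$, the \emph{main color} $\alpha_i$, and the \emph{step} $\alpha_i-\alpha_{i-1}=\pm1$. In any list coloring,
\begin{equation}\label{eq-prop}
\text{if $y_i$ has its main color, then so do all later vertices of the wire.}
\end{equation}
Giving all $y_i$ their main colors is always compatible with $x$, and it is forced if the literal is false. If the literal is true, we may instead color each $y_i$ by $\alpha_{i-1}$, which frees the color $j$ for $c$. Hence the resulting bipartite graph is list colorable if and only if $\Phi$ is satisfiable. For a vertex $y$ with a list of size two, let $\gamma(y)$ be the color missing from its list.

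The following gadget carries $N+1$ prescribed colors across a wire at an additive cost. Let $\varepsilon=\pm1$. A \emph{crossing of width $N$} consists of
\begin{itemize}
\item consecutive vertices $x_{-8},\ldots,x_{N+8}$ of a wire, all with step $\varepsilon$ except for $x_{-4}$ and $x_{N+4}$, which have step $-\varepsilon$;
\item a new path $r_0\ldots r_N$, called the \emph{run}, drawn on one side of the wire;
\item the edges $r_ix_i$ for $0\le i\le N$, and the edges $r_0x_{-4}$, $r_0x_{-8}$, $r_Nx_{N+4}$, $r_Nx_{N+8}$.
\end{itemize}
Adding a crossing preserves planarity and bipartiteness. Note that $\gamma(x_i)=\gamma(x_0)+\varepsilon i$ for $0\le i\le N$.

\begin{lemma}\label{lem-cross}
Every list coloring of $x_{-8},\ldots,x_{N+8}$ has exactly one extension to the run, namely the one giving $r_i$ the color $\gamma(x_i)$.
\end{lemma}
\begin{proof}
Three equal steps return to the same color. So $x_{-8},x_{-4},x_0$ have a common list $\{a,a'\}$, and their main colors are $a,a',a$. The same pattern holds for $x_N,x_{N+4},x_{N+8}$. In particular, the stated extension is proper. By \eqref{eq-prop}, neither triple is monochromatic. Hence in any extension $r_0$ has color $\gamma(x_0)$ and $r_N$ has color $\gamma(x_N)$.

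Permute the colors so that $\gamma(x_i)\equiv i\pmod 3$. The ladder on the vertices $r_i,x_i$ with $0\le i\le N$ has only $4$-faces inside, and these have charge zero. So its coloring lifts to an integer function $h$ that is congruent to the coloring modulo $3$, differs by exactly $1$ on adjacent vertices, and has $h(r_0)=0$.

We claim that $h(x_i)=i\pm1$. This holds for $i=0$. If it holds for $i$, then $h(x_{i+1})\in\{i-2,i,i+2\}$, and the list of $x_{i+1}$ excludes $i-2$. Consequently $h(r_N)\in\{N-2,N,N+2\}$. The color of $r_N$ forces $h(r_N)=N$, and therefore $h(r_i)=i$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-hard}]
(a) Membership in NP is clear. Take a spanning tree of the dual of $I$, rooted at the outer face. For each face $f$ of $I$, with boundary walk of length $|f|$, define
\[
N_f=132|f|+\sum_{g\text{ a child of }f}N_g.
\]
For each non-root face $f$, put a crossing of width $N_f$ on the wire separating $f$ from its parent, with the run drawn in $f$. Choose $\varepsilon$ so that the colors $\gamma(x_i)$ of the run increase when it is traversed with $f$ on the left. Each wire consists of $y_1$, then the vertices of its crossing if it has one, and then two or three vertices chosen so that $p$ is odd and $\alpha_p=j$. Apart from the \emph{block} $x_0,\ldots,x_N$ of its crossing, a wire therefore has at most $20$ inner vertices.

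Surround the graph by a cycle $C$ of length $N_{\mathrm{root}}$, which is divisible by $6$. Let $\psi$ color $C$ by $0,1,2,\ldots$ counterclockwise, and regard $C$ as the run of the root face. Assign each vertex with a list of size two to one incident corner of a face. The vertices $x_{-8},\ldots,x_{N+8}$ of a crossing are assigned to the side opposite to their run, that is, to the parent face. The other vertices are assigned arbitrarily.

We now join each vertex $y$ assigned to $f$ to a vertex of the run of $f$ that has intended color $\gamma(y)$ and lies in the opposite class of the bipartition. Walk along the boundary of $f$ with $f$ on the left, starting just after its crossing, or anywhere if $f$ is the root. Use the vertices of the run in the backward order. Then the new edges do not cross.

Each combination of color and class occurs among any six consecutive vertices of the run. So a single vertex uses up at most six of them. Along the block of a child $g$, the values of $\gamma$ decrease and the classes alternate, just as on the run read backwards. So the block can be joined to consecutive vertices, and it uses up at most $N_g+6$ of them. Each of the $|f|$ sides of $f$ accounts for at most $20$ single wire vertices, one variable and one block. Hence at most $N_f$ vertices of the run are needed.

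The resulting graph $G$ is plane and bipartite, $|C|=O(|E(I)|)$, and $|V(G)|=O(|E(I)|^2)$. If $\Phi$ is satisfiable, then a list coloring together with the intended colors of the runs extends $\psi$. Conversely, take any extension of $\psi$. If the run of $f$ has its intended colors, then all vertices assigned to $f$ are colored from their lists. By Lemma~\ref{lem-cross}, the runs of the children of $f$ then have their intended colors too. By induction from the root we obtain a list coloring, so $\Phi$ is satisfiable.

\medskip
(b) Let $G_1$ be the graph from part (a), and let $C_1$ be its outer cycle, of length $k$. In the outer face, attach a new $k$-cycle $C_2$ at one vertex of $C_1$. The outer face is now bounded by a closed walk of length $2k$, which we call layer $0$. Surround it by concentric $2k$-cycles, the layers $1,\ldots,2k$. Join corresponding vertices of consecutive layers, creating $4$-faces. Let $G$ be this plane bipartite graph and $C$ its last layer. We show that all colorings of $C$ extend if and only if $\Phi$ is satisfiable.

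Suppose that the periodic coloring of $C$ with $w=2k$ extends. The new $4$-faces have charge zero, so all edges of $C_1$ are positive. After a permutation of colors we obtain an extension of the coloring from part (a). Thus $\Phi$ is satisfiable.

Conversely, let $\Phi$ be satisfiable and let $\psi$ be any coloring of $C$. Its value $w$ is a multiple of $6$ in $[-2k,2k]$. The graph $G_1$ has colorings of total charge $k$ and $-k$ by part (a), and of total charge $0$ as it is bipartite. The cycle $C_2$ can have any charge divisible by $6$ in $[-k,k]$. Hence $G_1\cup C_2$ has a coloring $\varphi$ of total charge $w$. Number the positions of the layers clockwise, and add a constant so that $\varphi$ and $\psi$ agree at position $0$.

Lift $\varphi$ on layer $0$ and $\psi$ on $C$ to functions $h,h':\ZZ\to\ZZ$ with steps $\pm1$ and $h(0)=h'(0)$. Both increase by $w$ over each period $2k$. So $h-h'$ is periodic and even, and $|h-h'|\le2k$. Color position $i$ of layer $j$ by
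\[
\max\{h(i)-j,\ h'(i)-2k+j\}\pmod3.
\]
This agrees with $\varphi$ for $j=0$ and with $\psi$ for $j=2k$. The two terms have equal parity and each changes by $\pm1$ along every edge, so their maximum changes by $\pm1$ as well. Hence $\psi$ extends.

\medskip
Finally, a $\psi$-critical subgraph exists exactly when $\psi$ does not extend, and a $C$-critical subgraph exists exactly when some coloring of $C$ does not extend. If either kind of criticality could be recognized in NP, then guessing such a subgraph would place the complement of the problem in (a) or (b) in NP. This would imply $\mathrm{NP}=\mathrm{coNP}$.
\end{proof}

\end{document}
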